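\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\run}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf An elementary proof of the multiplicity of blow-up profiles for a quasilinear diffusion equation with source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iagar and S\'anchez on the multiplicity of radially symmetric self-similar blow-up profiles for
$$
u_t=\Delta u^m+|x|^{\sigma}u^p, \qquad x\in\real^N, \quad N\geq2, \quad p>m>1,
$$
with $\sigma\geq0$ small and $p$ close to $m$. Positive profiles, dead-core profiles and a profile vanishing only at the origin all come from \emph{one energy estimate and one shooting lemma}, with no phase space analysis. The original theorem also gives explicit thresholds for $\sigma=0$. We show that this clause is false as stated, and prove a corrected version which is asymptotically optimal.
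\end{abstract}

\section{Introduction}

This paper is concerned with self-similar blow-up for the equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,T),
\end{equation}
where $m>1$ and $N\geq2$ are fixed, $\sigma\geq0$, and
$$
m<p<p_s(\sigma):=\begin{cases}\frac{m(N+2\sigma+2)}{N-2}, & N\geq3,\\ \infty, & N=2.\end{cases}
$$

For $\sigma=0$, the existence of a decreasing profile and, in one space dimension, the multiplicity of profiles are classical, see \cite{AKM} and \cite[Chapter IV]{S4}. In higher dimensions, oscillating profiles and profiles with a dead core were found numerically, see the survey \cite{DDV}. Iagar and S\'anchez \cite[Theorem 1.1]{IS} obtained multiplicity for $N\geq2$ and small $\sigma\geq0$. Their proof classifies the finite and infinite equilibria of a three-dimensional dynamical system, several of them through center manifolds. It then imports the analysis of the case $p=m$ from \cite{IS22} and counts crossings of a surface built over a non-explicit orbit. The same system is used for $p>p_s(\sigma)$ in \cite{IS24, ISS}. We know of no other proof of their theorem.

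\run{Radially symmetric self-similar solutions.} The function $u=(T-t)^{-\alpha}f(\xi)$, $\xi=|x|(T-t)^{-\beta}$, with
$$
\alpha=\frac{\sigma+2}{L}, \qquad \beta=\frac{p-m}{L}, \qquad L=\sigma(m-1)+2(p-1),
$$
solves Eq.~\eqref{eq1} when
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f-\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
We call $f$ a \emph{good profile} if $f^m\in C^1([0,\infty))$, $(f^m)'(0)=0$, there is $\rho\geq0$ such that $f$ vanishes on $[0,\rho)$ and is a positive solution to \eqref{ODE} on $(\rho,\infty)$, and
\begin{equation}\label{decay}
f(\xi)\sim C\xi^{-(\sigma+2)/(p-m)} \quad \text{as } \xi\to\infty, \qquad C>0.
\end{equation}
Then $u$ is a weak solution. Local minima and maxima of $f$ are counted in $(\rho,\infty)$. The three initial behaviors of interest are
\begin{gather}
f(0)>0, \qquad f'(0)=0, \label{pos}\\
f=0 \ \text{on } [0,\rho], \qquad (f^m)'(\rho)=0, \qquad \rho>0 \quad \text{(dead core)}, \label{dead}\\
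f(\xi)\sim\left[\frac{m-1}{2m(mN-N+2)}\right]^{1/(m-1)}\xi^{2/(m-1)} \quad \text{as } \xi\to0. \label{orig}
\end{gather}

\run{Main results.} The first theorem contains all of \cite[Theorem 1.1]{IS} except its explicit thresholds for $\sigma=0$. In addition, the sequence $(p_k)$ does not depend on $\sigma$.

\begin{theorem}[Multiplicity for small $\sigma\geq0$]\label{th.mult}
There are $\sigma_0\in(0,N(m-1)/(m+1))$ and numbers $p_s(0)\geq p_1>p_2>\dots$ tending to $m$ such that the following holds for every $\sigma\in[0,\sigma_0)$.
\begin{itemize}
\item[(a)] If $m<p<p_k$ and $0\leq j<k$, there is a good profile satisfying \eqref{pos} with exactly $j$ local minima. For $j=0$ it is decreasing if $\sigma=0$, and it has a single maximum point if $\sigma>0$.
\item[(b)] For the same $p$ and $j$, there is a good profile satisfying \eqref{dead} with exactly $j$ local minima. For $j=0$ it has a single maximum point.
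\item[(c)] For some $p\in(m,p_1)$ there is a good profile satisfying \eqref{orig}.
\end{itemize}
\end{theorem}

As in \cite[Section 6, Step 8]{IS}, the exponent in (c) has to be selected; see the remark closing Section \ref{sec.mult}. For the case $\sigma=0$, set
$$
\kappa=(p-1)^{-1/(p-1)}, \qquad \bar p_1=p_s(0), \qquad \bar p_k=\min\left\{\frac{mk-1}{k-1},p_s(0)\right\}, \quad k\geq2.
$$

\begin{theorem}[Explicit thresholds]\label{th.zero}
Let $\sigma=0$ and $m<p<\bar p_k$. There are good profiles $f_1,\dots,f_k$ such that $f_i$ crosses the constant solution $\kappa$ exactly $i$ times. The profile $f_{2j+1}$ satisfies \eqref{pos} and has exactly $j$ local minima, and $f_1$ is decreasing. In particular:
\begin{itemize}
\item Theorem \ref{th.mult}(a) holds for $\sigma=0$ with $\bar p_{2k-1}$ in place of $p_k$;
\item if $k\leq(mN-N+2m+2)/(4m)$, there are at least $k$ good profiles for every $p\in(m,p_s(0))$.
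\end{itemize}
\end{theorem}

The third item of \cite[Theorem 1.1]{IS} asserts that one may take $\bar p_k$ rather than $\bar p_{2k-1}$ in (a). We do not prove this assertion, because it is false.

\begin{theorem}[Optimality]\label{th.opt}
Let $\sigma=0$.
\begin{itemize}
\item[(a)] As $p\to m$, every good profile has at most $\left(\frac12+o(1)\right)\frac{p-1}{p-m}$ local minima.
\item[(b)] If $p$ is close to $m$, every good profile with $0<f(0)<\kappa$ has a local minimum in $(0,\infty)$.
\end{itemize}
\end{theorem}

Indeed, for large $k$ and $p\in(\bar p_{k+1},\bar p_k)$ we have $(p-1)/(p-m)<k+1$. Part (a) then allows only about $k/2$ minima, instead of the asserted $k-1$. The factor two arises in \cite[Section 6, Step 7]{IS}, where maxima and minima are both counted as oscillations. Counting the minima of the even extension of $f$ does not save the assertion: by (b), no profile with \eqref{pos} would then have exactly one minimum for $p$ close to $m$. The threshold $\bar p_k$ does give $k$ different solutions, by Theorem \ref{th.zero}, but we do not claim that $k$ of them can be taken positive at the origin.

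\run{The method and its sources.} A change of variables turns \eqref{ODE} into the motion of a particle in a fixed potential well, with a friction of order $1/s$ and a negative friction of order $(p-m)s$ at time $s$. For $\sigma>0$ the difficulty is that minima of $f$ may appear or disappear at degenerate critical points. Such points lie near the bottom of the well, while the particle loses only $O(1/s)$ of its energy between two critical points. So we let the oscillations take place at large $s$, where the first ones cannot reach the bottom, and we count the minima of $f$ directly.

Shooting with a count which jumps by at most one is a classical device, see \cite{MTW}, and the linearization at $\kappa$ is that of \cite[Chapter IV]{S4}. From \cite{IS} we take the ideas of producing oscillations by letting $p\to m$ and of shooting in $p$ for part (c). The function $\xi^{\sigma/(p-1)}f$ also appears there, and related changes of variables are studied in \cite{ISeq}. The argument for \eqref{lower} below is a standard one for sublinear Volterra equations. The shape of our profiles, as well as Theorem \ref{th.opt}(b), agrees with the computations in \cite[Section 4.1]{DDV}. No result of these works is used in the proofs. Apart from elementary ODE theory, we need two classical facts.
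\begin{itemize}
\item[(F1)] For $1\leq q<p_s(0)/m$, the equation $\Delta w+w^q=0$ has no positive radial solution in $\real^N$ (\cite[Theorem 8.1]{QS}; for $q=1$ this is Bessel's equation).
\item[(F2)] For $a>0$, Kummer's function $M(-a,N/2,x)$ has $\lceil a\rceil$ positive zeros \cite[\S13.9(i)]{NIST}.
\end{itemize}

\run{Organization of the paper.} Sections \ref{sec.local}--\ref{sec.shoot} contain the compactness, the energy estimate and the shooting lemma. Theorem \ref{th.mult} is proved in Section \ref{sec.mult}, and the other two theorems in Section \ref{sec.zero}.

\section{The Cauchy problem. Compactness}\label{sec.local}

Fix any $P\geq m+1$. From now on $m\leq p\leq P$ and $0\leq\sigma\leq\sigma_0$, where $\sigma_0>0$ will be decreased finitely many times. Constants denoted by $C$ are uniform in this range. Put $v=f^m$ and $z=\xi^{\sigma}f^{p-1}$. Where $f>0$, \eqref{ODE} reads
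\begin{equation}\label{veq}
v''+\left(\frac{N-1}{\xi}-\frac{\beta}{m}\xi f^{1-m}\right)v'=(\alpha-z)f.
\end{equation}
Thus a critical point is a minimum if $z<\alpha$, a maximum if $z>\alpha$, and degenerate if $z=\alpha$. Below, the words minimum and maximum always refer to non-degenerate ones.

A \emph{datum} is a quadruple $(\sigma,p,\rho,A)$ with $\rho,A\geq0$, such that $\rho^{\sigma}A^{p-1}<\alpha$ if $\rho>0$. A \emph{shot} with this datum is a function $f=v_+^{1/m}$, where $v\in C^1([0,\infty))$ equals $A^m$ on $[0,\rho]$, is positive just to the right of $\rho$, and solves the integrated form of \eqref{ODE},
\begin{equation}\label{int}
\xi^{N-1}v'(\xi)=\beta\big(\xi^Nf(\xi)-\rho^NA\big)+\int_{\rho}^{\xi}t^{N-1}(\alpha-N\beta-z)f\,dt, \qquad \xi>\rho.
\end{equation}
Let $\zeta\in(\rho,\infty]$ be the first zero of $v$ beyond $\rho$. We consider critical points in $(\rho,\zeta)$ only, and write $n(f)\leq\infty$ for the number of minima.

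We start with two observations. First,
\begin{equation}\label{rise}
\text{if } z<\alpha \text{ on } (\rho,\xi_1), \text{ then } v'>0 \text{ on } (\rho,\xi_1].
\end{equation}
Indeed, \eqref{veq} shows that $v'$ times a positive integrating factor is increasing. If $A>0$ this product vanishes at $\rho$, and if $A=0$ it is positive at points arbitrarily close to $\rho$. Second, if $z\leq\alpha/2$ on $(\rho,\xi_1)$, then
\begin{equation}\label{lower}
f(\xi_1)^{m-1}\geq\frac1C\left(\frac{r}{\xi_1}\right)^{N-1}(\xi_1-r)^2 \qquad \text{for } \rho<r<\xi_1.
\end{equation}
To see this, let $\lambda>0$ be the infimum of $f(\xi)(\xi-r)^{-2/(m-1)}$ on $(r,\xi_1]$. By \eqref{rise}, $(\xi^{N-1}v')'\geq\frac{\alpha}{2}\xi^{N-1}f$. Integrating twice from $r$ gives $\lambda^m\geq C^{-1}(r/\xi_1)^{N-1}\lambda$, whence \eqref{lower}.

\begin{lemma}[Existence and compactness]\label{lem.comp}
(a) If $p>m$ and $\zeta<\infty$, then $v'<0$ on $[\zeta,\infty)$.

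(b) If the data of shots $f_i$ converge to a datum, then along a subsequence $v_i\to v$ in $C^1_{\rm loc}([0,\infty))$, where $f=v_+^{1/m}$ is a shot with the limit datum. We then write $f_i\to f$.

(c) Every datum has a shot. If $A>0$, the shot is unique on $[0,\zeta)$, and it is unique everywhere if also $p>m$.
\end{lemma}

\begin{proof}
(a) All critical points near $\zeta$ are minima, so $f$ decreases just before $\zeta$. If $v'(\zeta)=0$, then \eqref{int} gives there $\xi^{N-1}v'(\xi)\geq f(\xi)(\beta\xi^N-C(\zeta-\xi))>0$, a contradiction. Beyond $\zeta$, the function $\xi^{N-1}v'$ stays constant.

(b) By \eqref{int}, $v'\leq C\xi F$, where $F(\xi)=\max_{[0,\xi]}f$. Hence
\begin{equation}\label{upper}
F(\xi)^m\leq A^m+C\xi^2F(\xi).
\end{equation}
As $m>1$, the $f_i$ are locally uniformly bounded. Then \eqref{int} gives $|v_i'|\leq C\xi$ on bounded intervals. So the $f_i$ are equicontinuous there, and by \eqref{int} so are the $v_i'$. The Arzel\`a--Ascoli theorem provides a limit solving \eqref{int}. It is positive just to the right of $\rho$: this is clear if $A>0$, and if $A=0$ we pass to the limit in \eqref{lower}.

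(c) For $A>0$, local existence and uniqueness are standard, and the bounds above exclude blow-up. Beyond $\zeta$ we keep $\xi^{N-1}v'$ constant, which by (a) is the only choice when $p>m$. For $A=0$, apply (b) as $A\to0$.
\end{proof}

If $f_i\to f$, the convergence holds in $C^2_{\rm loc}((\rho,\zeta))$ by \eqref{veq}. Therefore minima persist, and
\begin{equation}\label{lsc}
n(f)\leq\liminf_{i\to\infty} n(f_i).
\end{equation}

\begin{lemma}[No minima near the starting point]\label{lem.start}
Let $f_i\to f$, with $f$ non-constant. There is $\tau>\rho$ such that, for large $i$, $f_i$ is positive on $(\rho_i,\tau]$ and all its critical points there are maxima.
\end{lemma}

\begin{proof}
Unless $\sigma=\rho=0$ and $A\geq\kappa$, we have $z_i<\alpha_i$ on $(\rho_i,\tau]$ for a suitable $\tau$, and \eqref{rise} applies. In the remaining case $A>\kappa$, as $f$ is not constant. Choose $\tau,\varepsilon>0$ such that $f_i^{p_i-1}\geq(1+\varepsilon)\alpha_i$ and $|f_i'|\leq C\xi$ on $[0,\tau]$. At a point of $(0,\tau]$ where $z_i\leq\alpha_i$, we must have $\sigma_i>0$ and $\xi^2\leq(1+\varepsilon)^{-2/\sigma_i}=o(\sigma_i)$, so that
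$$
\xi z_i'/z_i\geq\sigma_i-C\xi^2>0.
$$
Hence $z_i<\alpha_i$ everywhere to the left of such a point, and by \eqref{rise} the point is not critical.
\end{proof}

\section{An energy estimate. Behavior far from the origin}\label{sec.energy}

Set $q=p/m$, $b=(p-m)/2$, $\theta=\sigma(m-1)/(2(p-1))$ and
$$
g=\big((p-1)z\big)^{m/(p-1)}=\kappa^{-m}\xi^{m\sigma/(p-1)}v, \qquad s=\frac{\kappa^b\xi^{1+\theta}}{1+\theta}.
$$
We label points by either $\xi$ or $s$, and regard $g$ as a function of $s$. Using $\xi\partial_\xi=(1+\theta)s\partial_s$, we transform \eqref{ODE} into
\begin{equation}\label{geq}
g''+\frac{c}{s}g'+\frac{d}{s^2}g+G'(g)=bs(g^{1/m})', \qquad G(g)=\frac{g^{q+1}}{q+1}-\frac{m\,g^{1+1/m}}{m+1},
\end{equation}
where
$$
\nu=\frac{m\sigma}{(p-1)(1+\theta)}, \qquad c=1-2\nu+\frac{N-2}{1+\theta}, \qquad d=\nu\left(\nu-\frac{N-2}{1+\theta}\right).
$$
The potential $G$ decreases on $[0,1]$ from $0$ to $G(1)\in(-1,0)$, and then increases to infinity. The derivative $f'$ has the sign of $g'-\nu g/s$, and $z-\alpha$ has the sign of $g-g_*$, where $g_*=((p-1)\alpha)^{m/(p-1)}\geq1$. As $\sigma\to0$, $(\nu,c,d,g_*)\to(0,N-1,0,1)$ uniformly in $p$. Since $N\geq2$, we may assume that
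$$
\nu\leq1, \qquad g_*\leq2, \qquad (1-d)^2<4c.
$$
Our energy is
\begin{equation}\label{energy}
E=\frac{g'^2}{2}+\frac{g^2}{2s^2}+G(g), \qquad E'=\frac{bs}{m}g^{1/m-1}g'^2-\frac1s\left[cg'^2-(1-d)g'\frac gs+\frac{g^2}{s^2}\right].
\end{equation}
The bracket is a positive definite quadratic form in $(g',g/s)$.

A \emph{lap} is an interval on which $f$ is positive and monotone. The basic estimate is that, for some $C_0$,
\begin{equation}\label{lap}
\min\{E(s_2),1\}\geq\min\{E(s_1),1\}-\frac{C_0}{s_1} \qquad \text{on every lap } (s_1,s_2) \text{ with } s_1\geq1.
\end{equation}
Indeed, on a lap $|g'|\leq\pm g'+2\nu g/s$, with a fixed sign. Wherever $E\leq1$, both $g$ and $g'$ are bounded, and thus
$$
E'\geq-\frac{C|g'|}{s}-\frac{C}{s^2}\geq\mp C\left(\frac gs\right)'-\frac{C'}{s^2}.
$$
If $E(s_2)<1$, we integrate over the largest interval ending at $s_2$ and contained in $(s_1,s_2)$ on which $E<1$. This gives \eqref{lap}.

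\begin{lemma}[Monotone tails]\label{lem.tail}
Let $f$ be a shot with $\zeta=\infty$.

(a) If $f$ is eventually monotone and $\liminf_{s\to\infty}E>G(1)$, then $g$ eventually decreases to $0$.

(b) If $p>m$ and $g$ eventually decreases to $0$, then \eqref{decay} holds.
\end{lemma}

\begin{proof}
(a) There is $\varepsilon>0$ such that, for large $s$, $|g-1|\leq\varepsilon$ implies $|g'|\geq\varepsilon$. We claim that $g$ is eventually monotone. This is clear if $f$ increases. If $f$ decreases, then $g'\leq\nu g/s$, so $g'\leq-\varepsilon$ in the band $|g-1|\leq\varepsilon$, and $g$ eventually stays on one side of this band. At a zero of $g'$, the quantity $g''/g=g^{1/m-1}-g^{q-1}-d/s^2$ then has the fixed sign of $1-g$. The claim follows.

Let $\ell\in[0,\infty]$ be the limit of $g$. By the choice of $\varepsilon$, $\ell\neq1$. If $0<\ell<\infty$, write \eqref{geq} as
$$
\left(\frac{g'}{s}\right)'=-\frac{G'(g)}{s}+\left[b(g^{1/m})'-\frac{(c+1)g'}{s^2}-\frac{dg}{s^3}\right].
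$$
The bracket is integrable and $G'(\ell)\neq0$, so $|g'|/s\to\infty$, which is absurd. If $\ell=\infty$, then for large $s$
$$
\left(\frac{g'}{sg^q}+\frac{b}{p-1}g^{1/m-q}\right)'\leq\frac1s\left(-1+g^{1/m-q}+\frac{|d|}{s^2}\right)\leq-\frac1{2s},
$$
which is impossible for a non-negative function. Hence $\ell=0$.

(b) The function $U=sg'/g+m/b$ is eventually at most $m/b$, and it solves
$$
sU'=s^2g^{1/m-1}\left(\frac bmU-g^{q-1/m}\right)+\Pi(U),
$$
where $\Pi$ is a quadratic polynomial with leading coefficient $-1$. Let $h=\frac mb(g^{q-1/m}+1/s)$, which decreases to $0$, and let $s$ be large. If $U\geq h$, then $sU'\geq s+\Pi(U)\geq s/2$. So this inequality persists and $U$ comes to exceed $m/b$. If $U\leq-h$, then $sU'\leq-s+\Pi(U)\leq-U^2/2$. So this inequality persists and $U$ blows up at a finite $s$. Both are impossible, whence $|U|\leq h$.

In particular $U\to0$, so $g$ and $h$ are bounded by negative powers of $s$. Then $(\ln(s^{m/b}g))'=U/s$ is integrable, and $s^{m/b}g$ has a finite positive limit. This is \eqref{decay}.
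\end{proof}

We say that a shot is \emph{regular} if it has finitely many critical points, none of them degenerate, and either $\zeta<\infty$ or $g$ eventually decreases to $0$. \emph{Regular beyond} $s_0$ means the same, with the critical points in $s<s_0$ ignored.

\begin{lemma}[Far from the origin]\label{lem.far}
Given $\delta>0$, the following holds if $\sigma_0$ is small and $R$ is large enough. Let a shot satisfy $E(s_0)\geq G(1)+\delta$ at a point $s_0$ corresponding to some $\xi\in[\rho,\zeta)$.

(a) If $s_0\geq(j+1)R$ and $f$ has at most $j$ minima in $s>s_0$, then $f$ is regular beyond $s_0$.

(b) If $\min\{1,b\}s_0\geq R$, then $f$ is regular beyond $s_0$. If, moreover, some $s_1\geq s_0$ is a minimum or is the starting point $\xi=\rho$, then there is no minimum in $s>s_1$, and $\zeta<\infty$.
\end{lemma}

\begin{proof}
We may assume that $\delta\leq-G(1)$ for all $p$. Choose $\eta\in(0,1)$ and $\sigma_0$ such that $G\leq G(1)+\delta/4$ on $[\eta,g_*]$. Take $R\geq8C_0/\delta$ with $4/R^2<\delta/4$. At a point $s\geq R$ where $v'=0$ and $g\leq g_*$, we have $g'=\nu g/s$, hence
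\begin{equation}\label{crit}
E<G(g)+\delta/4<1/2.
\end{equation}
If also $E\geq G(1)+\delta/2$, this forces $g<\eta$. In particular, no critical point with $s\geq R$ and $E\geq G(1)+\delta/2$ is degenerate.

(a) Follow $f$ from $s_0$, from one critical point to the next. By \eqref{lap}, $E\geq G(1)+\delta/2$ on the first $2j+2$ laps. The critical points ending them are thus alternately maxima and minima. As there are at most $j$ minima, one of these laps is the last one. If $\zeta=\infty$, apply Lemma \ref{lem.tail}(a).

(b) If there is no such $s_1$, use (a) with $j=0$. Otherwise consider the first $s_1$. Since $E\geq G(1)+\delta/2$ on the first four laps, $s_1$ is reached within two laps, and $g(s_1)<\eta$. By Lemma \ref{lem.tail}(a), the increasing lap starting at $s_1$ is finite. It ends at a maximum, where $g>1$. On this lap $g'>0$, and while $\eta\leq g\leq(1+\eta)/2$, \eqref{geq} gives for large $R$
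$$
g''\geq(R/m-c)g'.
$$
So, for large $R$, we have $g'\geq2$ and $E\geq1$ when $g=(1+\eta)/2$. By \eqref{lap}, $E\geq1/2$ on the rest of this lap and on the next, decreasing one. By \eqref{crit}, the latter cannot end at a critical point, where $g\leq g_*$ would hold. Nor can it be infinite, since then $g\to0$ by Lemma \ref{lem.tail}(a), and $\liminf E=0$. So it ends at $\zeta<\infty$.
\end{proof}

Given $\eta\in(0,1)$, the energy hypothesis of Lemma \ref{lem.far} holds whenever $g(s_0)\leq\eta$, with $\delta=\delta(\eta):=\min_p(G(\eta)-G(1))>0$.

\begin{lemma}[Many minima for $p$ close to $m$]\label{lem.many}
Let $\eta\in(0,1)$, and let $\sigma_0$, $R$ be as in Lemma \ref{lem.far} for $\delta(\eta)$, with $R^2\geq2(m+1)/(m-1)$. Given $j$, if $p$ is close enough to $m$, uniformly in $\sigma$, then every shot starting at $s=(j+1)R$ with $g\leq\eta$ has $n(f)>j$.
\end{lemma}

\begin{proof}
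Otherwise Lemma \ref{lem.comp}(b) and \eqref{lsc} give such a shot with $p=m$ and $n(f)\leq j$. It is regular by Lemma \ref{lem.far}(a). At its starting point,
$$
E\leq g^2\left(\frac1{R^2}+\frac12-\frac{m}{m+1}\right)\leq0,
$$
and $E$ is strictly decreasing by \eqref{energy}, since $b=0$. So $G(g)$ soon stays below a negative constant, and $g$ stays away from $0$. This contradicts regularity.
\end{proof}

\section{The shooting lemma}\label{sec.shoot}

In this section $p>m$. A shot is called \emph{good} if it is regular and $\zeta=\infty$. By Lemma \ref{lem.tail}(b), a good shot with $\rho A=0$ is a good profile. For a regular shot, let
$$
n^+(f)=\begin{cases}n(f)+1, & \text{if } f \text{ is good},\\ n(f), & \text{if } \zeta<\infty.\end{cases}
$$

\begin{lemma}[Stability]\label{lem.stab}
If $f_i\to f$ and $f$ is regular, then for large $i$ the shot $f_i$ is regular and $n^+(f_i)\leq n^+(f)$.
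\end{lemma}

\begin{proof}
Take $\xi_0<\zeta$ beyond all critical points of $f$. By Lemma \ref{lem.start} and $C^2$ convergence, for large $i$ the critical points of $f_i$ in $(\rho_i,\xi_0]$ are non-degenerate, and exactly $n(f)$ of them are minima. If $\zeta<\infty$, then $v'<0$ on $[\xi_0,\zeta+1]$ and $v(\zeta+1)<0$ by Lemma \ref{lem.comp}(a). The same holds for $v_i$, and we are done.

If $f$ is good, choose $\xi_0$ so large that $g<1/2$ and $\min\{1,b\}s>R$ there, with $R$ given by Lemma \ref{lem.far} for $\delta(1/2)$. Part (b) of that lemma applies to $f_i$. So $f_i$ is regular, and beyond $\xi_0$ it has either no minimum, or exactly one minimum and $\zeta_i<\infty$.
\end{proof}

\begin{lemma}[Shooting]\label{lem.shoot}
Let $j\geq0$, and let $\Gamma(t)$, $t\in[0,1]$, be a continuous path of data with $p>m$. Assume that
\begin{itemize}
\item[(i)] every shot with datum on $\Gamma$ and $n\leq j$ is regular;
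\item[(ii)] every shot with datum $\Gamma(0)$ is regular and has $n^+\leq j$;
\item[(iii)] every shot with datum $\Gamma(1)$ has $n>j$.
\end{itemize}
Then $\Gamma$, and every path of data uniformly close to it, carries a good shot with $n=j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.comp}(b), \eqref{lsc} and Lemma \ref{lem.stab}, (i)--(iii) remain true for all paths close to $\Gamma$. So it suffices to treat $\Gamma$. Note that a regular shot is good with $n=j$ exactly when
\begin{equation}\label{target}
n\leq j<n^+.
\end{equation}

Suppose first that $A>0$ along $\Gamma$. Then the shot $f_t$ is unique and depends continuously on $t$. By \eqref{lsc}, (ii) and (iii), there is a largest $t$ with $n(f_t)\leq j$, and $t<1$. This shot is regular by (i). It is a limit of shots with $n>j$, so Lemma \ref{lem.stab} gives \eqref{target}.

In general, replace $A$ by $\max\{A,\varepsilon\}$ along $\Gamma$. For small $\varepsilon$ the first case gives a shot satisfying \eqref{target}. A limit of these shots as $\varepsilon\to0$ has $n\leq j$ by \eqref{lsc}, is regular by (i), and has $n^+>j$ by Lemma \ref{lem.stab}.
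\end{proof}

\section{Small $\sigma\geq0$. Proof of Theorem \ref{th.mult}}\label{sec.mult}

We first record three facts about $\sigma=0$. In this case $g=(f/\kappa)^m$, $c=N-1$, $d=0$, and
\begin{equation}\label{E0}
E_0:=\frac{g'^2}{2}+G(g)\leq E, \qquad E_0'=\Lambda g'^2, \qquad \Lambda:=\frac{bs}{m}g^{1/m-1}-\frac{N-1}{s}.
\end{equation}
Moreover, $\varphi=g-1$ solves
\begin{equation}\label{phi}
\varphi''-\Lambda\varphi'+V\varphi=0, \qquad V=\frac{G'(g)}{g-1}>0.
\end{equation}

\begin{lemma}\label{lem.zero}
Let $\sigma=0$.

(a) If $p>m$, every non-constant shot is regular.

(b) If $\rho=0$, $m\leq p<p_s(0)$ and $A$ is large, then $\zeta<\infty$ and $v'<0$ on $(0,\infty)$.

(c) Let $\rho=0$ and $p=m$. If $A>\kappa$, then $f'<0$ on some $(0,\xi_1]$ with $0<f(\xi_1)<\kappa$. If $A\neq\kappa$ and $G(g(0))\leq0$, then $n(f)=\infty$.
\end{lemma}

\begin{proof}
(a) A degenerate critical point would force $f\equiv\kappa$. So the critical points are isolated. They do not accumulate at $\rho$ or at a finite $\zeta$, by Lemmas \ref{lem.start} and \ref{lem.comp}(a). Let $\zeta=\infty$. For large $s$ we have $\Lambda\geq0$ wherever $E_0\leq1$, so $\min\{E_0,1\}$ is eventually non-decreasing. As $E_0>G(1)$ everywhere, Lemma \ref{lem.far}(b) applies with some $\delta>0$.

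(b) The function $w(r)=A^{-m}v(A^{-b}r)$ solves \eqref{int} with initial value $1$ and with $\alpha$, $\beta$ multiplied by $A^{1-p}$. As in Lemma \ref{lem.comp}(b), it converges in $C^1_{\rm loc}$ as $A\to\infty$ to the radial solution of $\Delta w+w_+^q=0$, $w(0)=1$. The limit has $w'<0$ for $r>0$ and becomes negative, by (F1). It remains to note that, by \eqref{veq}, $v'<0$ as long as $f>\kappa$.

(c) If $g$ stays away from $0$ on a half-line, then so does $V$. As $\Lambda=-(N-1)/s$, Sturm comparison shows that $\varphi$ changes sign infinitely often, unless $\varphi\equiv0$. Hence a shot with $A>\kappa$ reaches $\kappa$, and by \eqref{veq} $f'<0$ up to and including that point. If $A\neq\kappa$ and $G(g(0))\leq0$, then $E_0$ is non-increasing and becomes negative at once. So $g$ stays away from $0$, and $n(f)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.mult}]
In Steps 1--3 we find $\sigma_0$, independent of $j$, such that good shots of both types with $n=j$ exist for all $\sigma\leq\sigma_0$ and all $p$ in a right neighborhood of $m$ depending only on $j$.

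\run{Step 1. Dead-core profiles.} Take $R$ and $p$ as in Lemma \ref{lem.many} with $\eta=1/2$. Keep $A=0$ and let the starting point move from a very large $s$ down to $s=(j+1)R$. Conditions (i), (ii) and (iii) of Lemma \ref{lem.shoot} are given by Lemmas \ref{lem.far}(a), \ref{lem.far}(b) and \ref{lem.many}, respectively. We obtain a good profile with \eqref{dead} and $n=j$.

\run{Step 2. The first descent of positive shots.} Let $\rho=0$. For $(\sigma,p)=(0,m)$, fix $A_0>\kappa$ with $G(g(0))\leq0$, and fix $A_1>A_0$ as in Lemma \ref{lem.zero}(b). For each $A\in[A_0,A_1]$ take the point $\xi_1$ of Lemma \ref{lem.zero}(c). By Lemmas \ref{lem.comp} and \ref{lem.start}, shots with nearby data have no critical points other than maxima in $(0,\xi_1]$. Covering $[A_0,A_1]$ by finitely many such neighborhoods, we find $\eta_0\in(0,1)$ and $S>1$ with the following properties, for all small $\sigma\geq0$ and $p-m>0$.
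\begin{itemize}
\item For every $A\in[A_0,A_1]$ there is $s_A\in[1/S,S]$ at which $f'<0$ and $0<g\leq\eta_0$, and all earlier critical points are maxima.
\item The shot from $A_0$ has a minimum in $s<S$. The shot from $A_1$ is regular, with $n^+=0$.
\end{itemize}

Let $\eta=(1+\eta_0)/2$. We claim that, if $\sigma_0$ is small,
\begin{equation}\label{descent}
g<\eta \quad \text{from } s_A \text{ on, as long as } f \text{ decreases}.
\end{equation}
Otherwise this lap contains an interval $[s_1,s_2]$ with $s_1\geq s_A$, $g(s_1)=\eta_0$, $g(s_2)=\eta$ and $\eta_0\leq g\leq\eta$ in between. On it $g'\leq\nu g/s\leq\nu S$. Wherever $g'\geq0$, \eqref{geq} gives
$$
g''\geq g^{1/m}-g-(c\nu+|d|)S^2\geq\gamma>0,
$$
with $\gamma$ independent of small $\sigma$. As $g'(s_1)\geq0$, it follows that $g'\geq0$ throughout, and that $2\gamma(\eta-\eta_0)\leq g'(s_2)^2\leq\nu^2S^2$. This is false for small $\sigma$, which proves \eqref{descent}. In particular, the first critical point after $s_A$, if there is one, is a minimum with $g<\eta$.

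\run{Step 3. Positive profiles.} Take $\sigma_0$, $R\geq S$ and $p$ as in Lemma \ref{lem.many} for this $\eta$, and put $R_j=(j+1)R$. Let $A_*$ be the supremum of those $A\in[A_0,A_1]$ whose shot has a minimum in $s\leq R_j$. Passing to the limit in the first minima, we find a point in $[1/S,R_j]$ at which the shot from $A_*$ has $v'=0$ and $g\leq\eta$. By Lemma \ref{lem.comp}(a) this point lies before $\zeta$, so it is a minimum. Thus $A_*<A_1$. Since minima persist, the shot from $A_*$ has no minimum in $s<R_j$, and its first minimum is exactly at $R_j$.

We apply Lemma \ref{lem.shoot} as $A$ moves from $A_1$ to $A_*$. Condition (ii) holds by Step 2. Condition (iii) follows from Lemma \ref{lem.many}, applied to the shot from $A_*$ restarted at $R_j$. As for (i), no shot on the path has a minimum in $s<R_j$. By \eqref{descent}, either it reaches zero on its first descent, and is then regular, or it has $0<g(R_j)\leq\eta$, and Lemma \ref{lem.far}(a) applies. We obtain a good profile with \eqref{pos} and $n=j$.

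Now choose $p_k\leq p_s(0)$, strictly decreasing to $m$, so that Steps 1--3 apply for $m<p<p_k$ and all $j<k$. A good shot with $n=0$ has a single maximum if it starts by increasing, and is decreasing otherwise. By \eqref{rise}, the first case occurs if $A=0$ or $\sigma>0$. The second occurs if $\sigma=0$ and $A\geq A_0>\kappa$. This proves (a) and (b).

\run{Step 4. A profile vanishing only at the origin.} Let $\rho=A=0$, and fix $p''>m$ with $p''<\min\{p_1,m+2/N\}$. Consider first $\sigma=0$. All shots with $p>m$ are regular by Lemma \ref{lem.zero}(a). By compactness and Lemma \ref{lem.stab}, those with $p=p''$ have $n^+\leq j$ for some $j$. By compactness, \eqref{lsc} and Lemma \ref{lem.zero}(c), there is $p'\in(m,p'')$ at which all shots have $n>j$. So Lemma \ref{lem.shoot} applies as $p$ moves from $p''$ to $p'$. Its conclusion covers the same path with any small $\sigma\geq0$. After a last reduction of $\sigma_0$, each $\sigma\leq\sigma_0$ therefore admits a good shot with $\rho=A=0$ and $p\in[p',p'']$.

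To check \eqref{orig}, let $\ell_-\leq\ell_+$ be the lower and upper limits of $f(\xi)\xi^{-2/(m-1)}$ as $\xi\to0$. They are positive by \eqref{lower} and finite by \eqref{upper}. Since $\alpha>N\beta$ and $z\to0$, integration of \eqref{int} gives $\ell_+^m\leq K\ell_+$ and $\ell_-^m\geq K\ell_-$, where
$$
K=\frac{m-1}{2m}\left(\beta+\frac{\alpha-N\beta}{N+2/(m-1)}\right)=\frac{m-1}{2m(mN-N+2)}.
$$
Here we used $(m-1)\alpha+2\beta=1$. Hence $\ell_-=\ell_+=K^{1/(m-1)}$, which proves (c).
\end{proof}

\noindent\textbf{Remark.} Part (c) cannot hold for all $p$ close to $m$. Let $\sigma=0$, and let $f$, $\tilde f$ be two shots as in Step 4, with the same $p\leq p''$. For small $f$, the right-hand side of \eqref{int} is increasing and sublinear in $f$. So $\lambda=\sup_{(0,\tau]}f/\tilde f$ satisfies $\lambda^m\leq\lambda$ for small $\tau$, and by symmetry the shot is unique. If it were good for all $p$ near $m$, then $n$ would be locally constant in $p$, by \eqref{lsc} and Lemma \ref{lem.stab}. But $n\to\infty$ as $p\to m$.

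\section{The case $\sigma=0$. Proof of Theorems \ref{th.zero} and \ref{th.opt}}\label{sec.zero}

Throughout this section $\sigma=0$. We write
$$
\omega^2=G''(1)=\frac{p-1}{m}, \qquad a=\frac{p-1}{p-m}=\frac{m\omega^2}{2b}.
$$
For $\rho=0$ and $A\to\kappa$, \eqref{phi} shows that $\varphi/\varphi(0)$ converges in $C^1_{\rm loc}$ to the solution of
\begin{equation}\label{lin}
\phi''+\left(\frac{N-1}{s}-\frac{bs}{m}\right)\phi'+\omega^2\phi=0, \qquad \phi(0)=1, \quad \phi'(0)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.zero}]
The solution of \eqref{lin} is $M(-a,N/2,bs^2/(2m))$, and $p<\bar p_k$ gives $a>k$. By (F2), the shots with $\rho=0$ and $A\neq\kappa$ close to $\kappa$ cross $\kappa$ at least $k+1$ times. All non-constant shots are regular by Lemma \ref{lem.zero}(a), so condition (i) of Lemma \ref{lem.shoot} holds on both paths below. Since minima lie below $\kappa$ and maxima above it, a regular shot crosses $\kappa$ exactly $2n+1$ times if $A>\kappa$, and $2n+2$ times if $A<\kappa$.

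Let $i=2j+1\leq k$. Keep $\rho=0$ and move $A$ from a large value to a value just above $\kappa$. At the start $n^+=0$, by Lemma \ref{lem.zero}(b). At the end $2n+1\geq k+1$, so $n>j$. Lemma \ref{lem.shoot} gives $f_i$.

Let $i=2j+2\leq k$. First keep $A=0$ and move $\rho$ from a large value to $0$. Then keep $\rho=0$ and move $A$ from $0$ to a value just below $\kappa$. At the start $n^+=0$, by Lemma \ref{lem.far}(b). At the end $2n+2\geq k+1$, so $n>j$. Lemma \ref{lem.shoot} gives $f_i$ again.

Finally, $a>(mN-N+2m+2)/(4m)$ for every $p\in(m,p_s(0))$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.opt}]
(a) Fix a small $\varepsilon>0$ and let $0<b\leq\varepsilon^3$. A good profile is a regular shot. We divide its minima into three groups.

\run{Step 1. Minima with $s\leq\varepsilon/b$.} Let $g=1-h$ at such a minimum $s_1$. While $g$ rises to $1$ and $s\leq s_1+1$, we have $bs\leq1$, and the convexity of $G'$ gives $g''\leq(g^{1/m})'+\omega^2h$. Hence $g'\leq(1+\omega^2)h$, and the rise takes a time of at least $1/(1+\omega^2)$. So this group has at most $1+C\varepsilon/b$ elements.

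\run{Step 2. Minima with $s>\varepsilon/b$ and $g\leq1-\varepsilon$.} For $s\geq\varepsilon/b$ we have $\Lambda\geq\varepsilon/C$ wherever $E_0\leq0$. As $E_0<0$ at every minimum, \eqref{E0} shows that $E_0$ is negative and non-decreasing in this range, up to the last minimum. After a minimum of the present group, unless it is the last one, the rise to $g=1$ increases $E_0$ by at least
$$
\frac{\varepsilon}{C}\int_{1-\varepsilon}^1\sqrt{2\big(G(1-\varepsilon)-G(g)\big)}\,dg.
$$
Since $E_0>-1$, this group has at most $C(\varepsilon)$ elements, with $C(\varepsilon)$ independent of $p$.

\run{Step 3. The remaining minima.} On the interval $I$ between the first and the last of them, $E_0\leq G(1-\varepsilon)$, so $|g-1|+|g'|\leq C\varepsilon$. With $\lambda=bs/m$, we get $\Lambda=(1+O(\varepsilon))\lambda$ and $|\Lambda'|\leq C\varepsilon(1+\lambda)$ on $I$. By \eqref{phi}, $\psi=\varphi\exp(-\frac12\int\Lambda)$ solves $\psi''+Q\psi=0$, where
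$$
Q=V-\frac{\Lambda^2}{4}+\frac{\Lambda'}{2}\leq\omega^2+C\varepsilon-B^2s^2, \qquad B=\frac{b}{2m}\sqrt{1-C\varepsilon}.
$$
Let $l$ be the least integer with $(2l+1)B\geq\omega^2+C\varepsilon$, so that $l=(2+O(\varepsilon))a$. The Hermite function $y=H_l(\sqrt B\,s)e^{-Bs^2/2}$ solves $y''+((2l+1)B-B^2s^2)y=0$ and has at most $l/2$ positive zeros. By Sturm comparison, $\varphi$ has at most $l/2+1$ zeros in $I$. Two zeros separate consecutive minima, so this group has at most $l/4+2$ elements.

Altogether, $n(f)\leq(\frac12+C\varepsilon)a+C(\varepsilon)$. As $a\to\infty$ when $p\to m$, part (a) follows.

\medskip

(b) Suppose that there are good profiles with $n=0$ and $0<A<\kappa$ along a sequence $p\to m$. We may assume that $A$ converges. A limit smaller than $\kappa$ contradicts \eqref{lsc} and Lemma \ref{lem.zero}(c). If the limit is $\kappa$, then $\varphi/\varphi(0)$ converges to the solution of \eqref{lin} with $b=0$, which changes sign infinitely often. But each of the profiles crosses $\kappa$ only twice.
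\end{proof}

\end{document}
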